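\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ot}{\otimes}

\title[Varieties with $P_3=4$ and $q=\dim$]{A short proof of the classification of varieties with $P_3(X)=4$ and $q(X)=\dim(X)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J10}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chen and Hacon on smooth projective varieties with $P_3(X)=4$.
\end{abstract}
\maketitle

\section{Introduction}

Small plurigenera impose strong conditions on the Albanese morphism $a\colon X\to A$ of a smooth complex projective variety. The first result of this kind is due to Kawamata \cite{Ka}: when $\kappa(X)=0$ the morphism $a$ is onto, and it is birational as soon as $q(X)=\dim(X)$. Koll\'ar \cite{Ko1} replaced the hypothesis on $\kappa(X)$ by a condition on a single plurigenus. Work of Chen, Hacon and Pardini then settled the first values of $P_3$.

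\begin{thm}[\cite{CH1}, \cite{CH3}, \cite{HP}, \cite{H2}]\label{old}
If $1\le P_3(X)\le 3$, then $a$ is surjective. If in addition $q(X)=\dim(X)$, then $X$ is birational to $A$, to a double cover of $A$ or to a bi-double cover of $A$, according as $P_3(X)=1$, $2$ or $3$. In the last two cases $\kappa(X)=1$.
\end{thm}

For $P_3(X)=4$, Chen and Hacon \cite{CH4} found three families.

\medskip\noindent{\bf Example 1.}
Take a finite group $G$ of translations of an abelian variety $\tilde K$ and a connected $G$-cover $C\to E$ of an elliptic curve. Let $H\subset G$ be the subgroup generated by the inertia groups. Suppose that either
\begin{itemize}
\item[(i)] there are two branch points and $H\cong\Z_m$ with $m\ge3$, or
\item[(ii)] there are four branch points and $H\cong(\Z_2)^s$ with $1\le s\le3$.
\end{itemize}
The variety is the quotient $(\tilde K\times C)/G$ by the diagonal action.

\medskip\noindent{\bf Example 2.}
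Take an abelian variety $A$ of dimension at least $3$ and a quotient $p\colon A\to S$ with connected fibers, where $(S,L)$ is a principally polarized abelian surface. Choose $P\in\Pic^0(A)$ of order $2$ modulo $\Pic^0(S)$ and put $M=p^*L\ot P$. The variety is a desingularization of the double cover $\operatorname{Spec}(\OO_A\oplus M^{-1})$ branched along a reduced member of $|2M|$ for which this cover has canonical singularities.

\medskip\noindent{\bf Example 3.}
Take a quotient $(p_1,p_2)\colon A\to E_1\times E_2$ with connected fibers, where each $E_i$ is an elliptic curve with a line bundle $L_i$ of degree $1$. Choose $P,Q\in\Pic^0(A)$ spanning a group $(\Z_2)^2$ modulo $\Pic^0(E_1\times E_2)$, and put $M_1=p_1^*L_1\ot P$, $M_2=p_2^*L_2\ot Q$. The variety is the fiber product of two double covers $\operatorname{Spec}(\OO_A\oplus M_i^{-1})$ branched along reduced members of $|2M_i|$.

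\medskip
Our aim is a short proof of their theorem.

\begin{thm}[Chen--Hacon]\label{main}
Let $X$ be a smooth complex projective variety with $P_3(X)=4$. Then $a$ is surjective, so that $q(X)\le\dim(X)$. If $q(X)=\dim(X)$, one of the following holds.
\begin{enumerate}
\item $\kappa(X)=2$, $P_2(X)=4$, and $X$ is birational over $A$ to a variety of Example 2 or Example 3.
\item $\kappa(X)=1$, and $X$ is birational to a variety of Example 1. Here $P_2(X)=2$ in case {\rm(i)} and $P_2(X)=4$ in case {\rm(ii)}.
\end{enumerate}
\end{thm}

Jiang later extended the surjectivity statement to $0<P_m(X)\le 2m-2$ \cite{J1} and classified the varieties with $P_2(X)=2$ and $q(X)=\dim(X)$ \cite{J2}. Pareschi \cite{Pa} gave a simpler treatment of the case $P_3(X)=2$, $P_1(X)\neq0$. We know of no proof of the classification in Theorem \ref{main} other than the original one.

Most of that proof concerns $\kappa(X)\ge2$. It examines the possible configurations of components of $V^0(\omega_X)$ one by one. It uses Theorem \ref{old} on the fibers of maps to elliptic curves, a theorem on singularities of pluri-theta divisors, and the structure theory of quadruple covers. None of this is needed here. We find one component of $V^0(\omega_X)$ of dimension at least $2$ by multiplying twisted $1$-forms. Bertini's theorem improves the usual dimension count for linear series by one (Lemma \ref{count}), and this forces $h^0(2K_X+P)=1$ for $P$ in that component. This one equality determines both the inertia groups of $a$ (Theorem \ref{kappa}) and the class of its branch divisor (Claim \ref{principal}). The results we use are general ones that predate \cite{CH4}.

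Several ideas are borrowed. The proof of surjectivity follows Koll\'ar's plan, as do \cite{HP}, \cite{CH4} and \cite{J1}. Lemma \ref{forms} is an argument of Ein and Lazarsfeld. From \cite{CH4} we keep the comparison of the classes $2\eta$ and $-2\eta$ in Proposition \ref{eta}, the use of the Fourier--Mukai transform to recognize a principal polarization, and the outline of Section \ref{sec5}.

\medskip\noindent{\bf Notation and conventions.}
Varieties are defined over $\mathbb C$, and $X$ is always smooth and projective. Line bundles are written additively or multiplicatively as convenient. The dual of an abelian variety $B$ is $\hat B$, and we identify $\hat A$ with $\Pic^0(X)$. An abelian subvariety $T\subset\hat A$ gives a quotient $A\to\hat T$ with connected fibers, hence a morphism $\pi_T\colon X\to\hat T$. We call $T$ the \emph{direction} of any of its translates. Given $g\colon X\to B$, a divisor $D$ on $X$ is \emph{$B$-big} if $D-g^*H$ is $\Q$-linearly equivalent to an effective $\Q$-divisor for some ample $\Q$-divisor $H$ on $B$.

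\section{Preliminaries}

\subsection{The Iitaka fibration and the Albanese map}\label{setting}
In this subsection $a$ is surjective and generically finite, and $\kappa(X)>0$. In particular $|K_X|\ne\emptyset$. After a birational modification, the Iitaka fibration is a morphism $f\colon X\to Y$ with $Y$ smooth. Let $F$ be its general fiber and $S$ the Albanese variety of $Y$. Let $p\colon A\to S$ be the induced homomorphism, $K=\ker p$ and $g=p\circ a$. Since $g$ factors through $f$, the divisor $K_X$ is $S$-big.

\begin{prop}[{\cite[Propositions 2.1 and 2.12]{HP}}]\label{iitaka}
The variety $Y$ has maximal Albanese dimension, $p$ is surjective, $K$ is connected, $\dim(S)=\kappa(X)$, and $F$ is birational to an abelian variety. If $Q\in\hat A$ is torsion, then $h^0(2K_X+Q+\alpha)$ does not depend on $\alpha\in\hat S$.
\end{prop}

Consider the finite group
$$\Lambda:=\ker\big(\hat K\to\Pic^0(F)\big)\subset\hat K=\hat A/\hat S .$$
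We regard its elements as cosets of $\hat S$ in $\hat A$ and call them \emph{classes}. Each class $\eta$ contains a torsion point, so the number
$$P_2(\eta):=h^0(2K_X+P),\qquad P\in\eta,$$
is well defined.

Let $X\to\bar X\xrightarrow{\bar a}A$ be the Stein factorization of $a$. The next lemma is a form of \cite[Theorem 13]{Ka}.

\begin{lem}\label{action}
Suppose that $Y\to S$ is birational. Then there are an isogeny $\nu\colon\tilde K\to K$, an action of $\tilde K$ on $\bar X$ lifting the action of $K$ on $A$, and a dense open set $U\subset S$ over which $\bar a$ is \'etale and $\tilde K$ acts simply transitively on the fibers of $\bar X\to S$. In particular $\bar a$ is Galois with group $N:=\ker\nu$.
\end{lem}

\begin{proof}
A general fiber of $\bar X\to S$ is irreducible, normal, finite over a coset of $K$, and birational to an abelian variety. A dominant rational map between abelian varieties of the same dimension is finite and \'etale. By uniqueness of normalization, the fiber is \'etale over the coset. Hence over some dense open $U\subset S$ the map $\bar a$ is \'etale and the fibers of $\bar X\to S$ are irreducible.

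The universal cover $V$ of $K$ acts on $p^{-1}(U)$, and the action lifts to the covering space $\bar a^{-1}p^{-1}(U)$. The lattice $\pi_1(K)\subset V$ acts by deck transformations. Let $\tilde K$ be the quotient of $V$ by the sublattice of finite index that acts trivially. Nontrivial deck transformations have no fixed points, so $\tilde K$ acts freely over $U$. For dimension reasons its orbits are the fibers. The action extends to $\bar X$ because $\bar X$ is normal and finite over $A$.
\end{proof}

In this situation $\Lambda=\ker\hat\nu$ is the character group of $N$, by duality for isogenies. Explicitly, if $P\in\zeta\in\Lambda$, then $\bar a^*P$ is trivial on each fiber over $U$, and $N$ acts on a trivializing section through the character $\zeta$.

\subsection{I.T.\,0 sheaves on abelian varieties}
A coherent sheaf $\FF$ on an abelian variety $B$ is \emph{I.T.\,0} if $H^i(\FF\ot\alpha)=0$ for all $i>0$ and $\alpha\in\hat B$.

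\begin{prop}[\cite{Mu}, \cite{H1}]\label{FM}
Let $\FF\ne0$ be I.T.\,0. Then $h^0(\FF\ot\alpha)>0$ for all $\alpha\in\hat B$. If $\FF$ has generic rank one and $h^0(\FF)=1$, then $\FF$ is a line bundle.
\end{prop}

\begin{proof}
The Fourier--Mukai transform of $\FF$ is a vector bundle $M$ with fibers $H^0(\FF\ot\alpha)$. By Mukai's inversion theorem \cite[Theorem 2.2]{Mu}, $M\neq0$ and the fibers of $\FF$ are the spaces $H^{\dim B}(M\ot\beta)$, $\beta\in\Pic^0(\hat B)$. In the second statement $M$ is a line bundle and all these spaces are nonzero. So $M^{-1}$ is ample, and the spaces have constant dimension.
\end{proof}

We use multiplier ideals as in \cite{La}. The asymptotic ideal $\JJ(\|D\|)$ is the largest of the ideals $\JJ(\Delta)$ with $0\le\Delta\sim_\Q D$. For an integral divisor $\Gamma$,
\begin{equation}\label{mult}
0\le\Delta\le\Gamma\quad\Longrightarrow\quad\JJ(\Delta)\supset\OO_X(-\Gamma).
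\end{equation}
The following variant of Koll\'ar's vanishing theorem is well known (cf.\ \cite{J1}).

\begin{lem}\label{van}
Let $g\colon X\to B$ be a morphism to an abelian variety, $D$ a $B$-big divisor and $Q\in\Pic^0(X)$. Then $g_*\big(\omega_X(D)\ot Q\ot\JJ(\|D\|)\big)$ is I.T.\,0.
\end{lem}

\begin{proof}
Koll\'ar's theorem \cite[10.15]{Ko2}, applied on a log resolution, says that $g_*(\omega_X\ot L\ot\JJ(\Delta))$ has no higher cohomology whenever $L\equiv\Delta+g^*H$ with $\Delta$ an effective and $H$ an ample $\Q$-divisor.

Choose effective $\Delta_0\sim_\Q D$ and $\Delta_1\sim_\Q D-g^*H$, with $H$ ample and $\JJ(\Delta_0)=\JJ(\|D\|)$. Put $\Delta=(1-\epsilon)\Delta_0+\epsilon\Delta_1$, so that $D\sim_\Q\Delta+\epsilon g^*H$. For small rational $\epsilon>0$ we have $\JJ(\Delta)\supset\JJ(\|D\|)$. Equality holds, since adding a general effective $\Q$-divisor equivalent to $\epsilon g^*H$ does not change $\JJ(\Delta)$. Now apply Koll\'ar's theorem to $L=D+Q+g^*\alpha$ for $\alpha\in\hat B$.
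\end{proof}

\subsection{Support loci and linear series}
Put $V^i(\omega_X)=\{P\in\Pic^0(X)\mid h^i(\omega_X\ot P)>0\}$. From now on, a \emph{component of $V^0$} means an irreducible component of $V^0(\omega_X)$.

\begin{thm}[{\cite{GL1}, \cite{GL2}; \cite[Theorem 1.2, Theorem 3 and its proof]{EL}}]\label{GV}
Let $X$ have maximal Albanese dimension.
\begin{itemize}
\item[a)] A component $W$ of $V^0$ is a translate of an abelian subvariety. If it has codimension $k$, it is also a component of $V^k(\omega_X)$.
\item[b)] For general $P\in W$ and $v\in H^1(\OO_X)$ tangent to $W$, the map $\cup\, v\colon H^{k-1}(\omega_X\ot P)\to H^k(\omega_X\ot P)$ is zero.
\item[c)] If $X$ is of general type and birational to a subvariety of an abelian variety, then $V^0(\omega_X)=\Pic^0(X)$.
\end{itemize}
\end{thm}

\begin{thm}[{\cite[Lemma 2.2, Theorems 2.3 and 1.3.2]{CH2}}]\label{span}\leavevmode
\begin{itemize}
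\item[a)] In the setting of \S\ref{setting}, each component of $V^0$ lies in a class, each class contains a component, and the directions of the components generate $\hat S$.
\item[b)] {\rm(Ein--Lazarsfeld)} A variety of maximal Albanese dimension for which $V^0$ is finite is birational to an abelian variety.
\end{itemize}
\end{thm}

The next lemma is extracted from the argument of Ein and Lazarsfeld given in \cite[Lemma 2.13]{HP}.

\begin{lem}\label{forms}
In the setting of \S\ref{setting}, let $W$ be a component of $V^0$ with direction $T$ and dimension $t$. Let $\theta$ be the pull-back to $X$ of a nonzero holomorphic $t$-form on $\hat T$. Then a general $P\in W$ has a rational section $\varphi\ne0$ such that $\varphi\theta\in H^0(\Omega^t_X\ot P)$. No component of $\operatorname{div}(\varphi)$ dominates $\hat T$.
\end{lem}

\begin{proof}
Write $\theta=\theta_1\wedge\dots\wedge\theta_t$, with $1$-forms $\theta_j$ coming from $\hat T$. The codimension of $W$ is $k=\dim(X)-t$. By Serre duality and Hodge symmetry, $H^k(\omega_X\ot P)$ is conjugate to the dual of $H^0(\Omega_X^t\ot P)$. So Theorem \ref{GV} a), b) gives $0\ne u\in H^0(\Omega^t_X\ot P)$ with $u\wedge\theta_j=0$ for all $j$. The $\theta_j$ are pointwise independent wherever $\pi_T$ is smooth. Hence $u=\varphi\theta$ for a rational section $\varphi$ of $P$ that is regular on this locus. On each component of a general fiber of $\pi_T$, the section $\varphi$ is then a nonzero regular section of a numerically trivial line bundle, so it has no zeros there.
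\end{proof}

\begin{cor}\label{big}
In the setting of \S\ref{setting}:
\begin{itemize}
\item[a)] every nonzero class contains a component of $V^0$ of positive dimension;
\item[b)] if $\kappa(X)\ge2$, some component of $V^0$ has dimension at least $2$.
\end{itemize}
\end{cor}

\begin{proof}
For $t=0$ the lemma says that an isolated point of $V^0(\omega_X)$ has a nonzero section and is therefore trivial. With Theorem \ref{span} a), this gives a).

If b) fails, the same theorem gives two one-dimensional components $W,W'$ with different directions. For general $P\in W$ and $P'\in W'$, take the twisted $1$-forms $\varphi\theta$ and $\varphi'\theta'$ of the lemma. Complete $\theta,\theta'$ to a basis $\theta,\theta',\theta_3,\dots,\theta_n$ of $H^0(\Omega^1_X)$. As $a$ is generically finite,
$$\varphi\theta\wedge\varphi'\theta'\wedge\theta_3\wedge\dots\wedge\theta_n$$
is a nonzero section of $\omega_X\ot P\ot P'$. So $V^0(\omega_X)$ contains the surface $W+W'$, a contradiction.
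\end{proof}

Part b) is akin to a result of Jiang, recalled in \cite{JS}, on intersections of maximal components of $V^0$. In the last lemma of this section, the weak inequality is \cite[Lemma 2.14]{HP}. It is the strict inequality that shortens the classification.

\begin{lem}\label{count}
Let $X$ be any smooth projective variety and $T\subset\Pic^0(X)$ an abelian subvariety of dimension $t\ge1$. Let $L,M$ be line bundles with $h^0(L+\alpha)\ge1$ and $h^0(M+\alpha)\ge m\ge1$ for all $\alpha\in T$. Then
$$h^0(L+M)\ge m+t,$$
and the inequality is strict if $\dim\pi_T(X)\ge2$.
\end{lem}

\begin{proof}
Let $\alpha$ range over a dense open subset of $T$ on which $h^0(L+\alpha)$ and $h^0(M-\alpha)$ are constant. The pairs $(D,D')\in|L+\alpha|\times|M-\alpha|$ form an irreducible variety of dimension at least $t+m-1$. The map $(D,D')\mapsto D+D'\in|L+M|$ has finite fibers, because an effective divisor has finitely many effective subdivisors. This proves the inequality.

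Suppose that equality holds, so that this map is dominant. After blowing up, write $|L+M|=\Phi+|\Psi|$ with $\Phi$ fixed and $|\Psi|$ free. For a general pair we have $D+D'=\Phi+\Psi$ with $\Psi$ general, hence smooth. Neither $D$ nor $D'$ is a subdivisor of $\Phi$, as this can happen for only finitely many $\alpha$. Therefore $\Psi$ is reducible. By Bertini's theorem there is a fibration $h\colon X\to C$ onto a curve such that the components of a general $\Psi$ are fibers of $h$.

Fix a general fiber $F'$ of $h$. Since $D$ is the sum of a subdivisor of $\Phi$ and some fibers, $(L+\alpha)|_{F'}$ takes finitely many values for general $\alpha$. So the homomorphism $T\to\Pic^0(F')$ is zero. Dually, $\pi_T$ contracts $F'$, and $\dim\pi_T(X)\le1$.
\end{proof}

\section{The Albanese map and the Kodaira dimension when $P_3(X)=4$}

We first prove that $a$ is surjective. We then assume that $q(X)=\dim(X)$ and $\kappa(X)\ge2$, and show that $\kappa(X)=2$ and that $\bar a$ is a $(\Z_2)^s$-cover.

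\begin{thm}\label{surj}
If $0<P_3(X)\le4$, then $a$ is surjective.
\end{thm}

\begin{proof}
Suppose not. By Ueno's theorem \cite[Theorem 10.9]{U}, there is a quotient $A\to B$ with connected fibers in which the image $Z_0$ of $X$ is a proper subvariety of positive dimension and of general type. Stein factorization and birational modifications give a fibration $h\colon X\to Z$, with $Z$ smooth and generically finite over a desingularization of $Z_0$. Then $K_Z$ is big, and $h^0(K_Z+\alpha)>0$ for all $\alpha\in\hat B$ by Theorem \ref{GV} c).

By \cite[Lemma 7.3]{V} we may choose the models so that every effective divisor $\Xi$ on $X$ with $\operatorname{codim}h(\Xi)\ge2$ is exceptional over the original $X$. For such a divisor, $h^0(3K_X+\Xi)=P_3(X)$.

The sheaf $\EE=h_*\omega_{X/Z}^{\ot3}$ is nonzero. It is weakly positive \cite[Theorem III]{V}: for every ample $H$ and $c>0$ there is $b>0$ such that $(S^{bc}\EE)^{\vee\vee}\ot H^{\ot b}$ is generically generated by global sections. If $Z$ is a curve, of genus $\gamma\ge 2$, then $\deg\EE\ge0$ and Riemann--Roch gives the contradiction
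$$P_3(X)=h^0(\EE\ot\omega_Z^{\ot3})\ge5(\gamma-1)\operatorname{rank}\EE\ge5 .$$
So $\dim(Z)\ge2$ and $\dim(B)\ge3$.

Since $K_Z$ is big, $(S^{2k}\EE)^{\vee\vee}\ot\omega_Z^{\ot k}$ is generically generated for some $k>0$. As $\EE$ is locally free in codimension one, the sections of this sheaf give sections of
$$D_0=6kK_{X/Z}+kh^*K_Z+\Xi$$
for some $\Xi$ as above. Fix $\Gamma\in|3K_X|$. By generic generation, the base ideal of $|D_0|$ contains $\OO_X(-2k\Gamma)$ over a dense open subset of $Z_0$. Put
$$D=2K_{X/Z}+h^*K_Z+\Xi,\qquad\text{so that}\qquad 3kD=D_0+2kh^*K_Z+(3k-1)\Xi .$$
Because $K_Z$ is big and effective, $D$ is $B$-big, and over a dense open subset of $Z_0$ we have
$$\JJ(\|D\|)\supset\JJ(\tfrac23\Gamma)\supset\OO_X(-\Gamma).$$
Now $K_X+D=3K_X-h^*K_Z+\Xi$. So $\Gamma$ gives a nonzero local section of the direct image of $\omega_X(D)\ot\JJ(\|D\|)$ on $B$. By Lemma \ref{van} and Proposition \ref{FM}, $h^0(K_X+D+\alpha)>0$ for all $\alpha\in\hat B$. Lemma \ref{count}, with $T=\hat B$, $L=h^*K_Z$ and $M=K_X+D$, now yields
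$$P_3(X)=h^0(3K_X+\Xi)\ge\dim(B)+2\ge5,$$
again a contradiction.
\end{proof}

For the rest of the paper, $P_3(X)=4$ and $q(X)=\dim(X)$. By Theorem \ref{surj} we are in the setting of \S\ref{setting}.

\begin{prop}\label{eta}
If $\kappa(X)\ge2$, then $P_2(X)=4$ and $Y\to S$ is birational. Moreover there is a class $\eta$ of order $2$ that contains a two-dimensional component of $V^0$ and satisfies $P_2(\eta)=1$.
\end{prop}

\begin{proof}
By Corollary \ref{big} b) there is a component $Q+T$ of dimension $t\ge2$. Let $\eta$ be its class. We have $P_2(-\eta)\ge1$, since $-\eta$ meets $V^0(\omega_X)$ and $K_X$ is effective. Apply Lemma \ref{count} to $L=K_X+Q$, first with $M=2K_X-Q$ and then with $M=L$. As $\pi_T$ is surjective, both inequalities are strict:
$$4=P_3(X)\ge P_2(-\eta)+t+1,\qquad P_2(2\eta)\ge t+2 .$$
Hence $t=2$, $P_2(-\eta)=1$ and $P_2(2\eta)\ge4$.

If the class $-2\eta$ contained a component of positive dimension, the same lemma would give $P_3(X)\ge P_2(2\eta)+1\ge5$. So it contains none, and $2\eta=0$ by Corollary \ref{big} a). It follows that $V^0(\omega_X)\cap\hat S$ is finite, that $\eta\neq0$, and that $4\le P_2(X)\le P_3(X)=4$.

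Wedge product with suitable $1$-forms on $X$ embeds $f^*\omega_Y$ in $\omega_X$. Thus $V^0(\omega_Y)\subset V^0(\omega_X)\cap\hat S$ is finite, and $Y\to S$ is birational by Theorem \ref{span} b).
\end{proof}

So Lemma \ref{action} applies when $\kappa(X)\ge2$, and $\bar a$ is an abelian cover with group $N$ and character group $\Lambda$. Its branch divisor is $p^*D$ for a reduced divisor $D=\sum D_i$ on $S$. The ramification divisor is a canonical divisor of $\bar X$ and is at most $\bar a^*p^*D$. Hence $\kappa(S,D)\ge\kappa(X)=\dim(S)$, and \emph{$D$ is ample}.

Let $H_i\subset N$ be the inertia group over the prime divisor $p^*D_i$. \emph{The $H_i$ generate $N$}: otherwise, by purity of the branch locus, the Albanese morphism would factor through a nontrivial isogeny onto $A$. For $\zeta\in\Lambda$, let $D(\zeta)$ be the sum of those $D_i$ for which $\zeta$ is nontrivial on $H_i$.

\begin{thm}\label{kappa}
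If $\kappa(X)\ge2$, then every $H_i$ has order $2$, $D(\eta)=D$, and $\kappa(X)=2$. In particular $N\cong(\Z_2)^s$ for some $s\ge1$.
\end{thm}

\begin{proof}
We begin by relating the branch divisor to $V^0(\omega_X)$.

\begin{claim}\label{vertical}
Let $W\subset\zeta$ be a component of $V^0$ with direction $T$. If $D_i\le D(\zeta)$, then $p^*D_i$ is the pull-back of a divisor on $\hat T$.
\end{claim}

\begin{proof}[Proof of Claim \ref{vertical}]
Take $P$ and $\varphi$ as in Lemma \ref{forms}, and view $\varphi$ as a rational section of $\bar a^*P$. Since $T\subset\hat S$, the map $\pi_T$ factors through $S$. So $\varphi$ trivializes $\bar a^*P$ on a general fiber of $\bar X\to S$, and $N$ acts on $\varphi$ through $\zeta$.

Let $R\subset\bar X$ be a prime divisor over $p^*D_i$. The group $H_i$ acts trivially on $R$ and on $\bar a^*P|_R$, but not on $\varphi$. Therefore $\varphi$ has a zero or a pole along $R$. By Lemma \ref{forms}, $p^*D_i$ does not dominate $\hat T$. The claim follows, since $A\to\hat T$ is smooth with connected fibers.
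\end{proof}

Fix $i$. Let $T_i\subset\hat A$ be the image of the homomorphism $x\mapsto t_x^*p^*D_i-p^*D_i$, where $t_x$ is translation by $x\in A$. It has positive dimension.

Suppose that $D_i$ occurs in both $D(\zeta)$ and $D(\eta-\zeta)$ for some $\zeta$. By Theorem \ref{span} a) and the claim, $V^0(\omega_X)$ contains translates $P+T_i\subset\zeta$ and $P'+T_i\subset\eta-\zeta$. Lemma \ref{count}, applied to $K_X+P$ and $K_X+P'$, gives $P_2(\eta)\ge2$. This contradicts Proposition \ref{eta}.

So every character of $N$ either is trivial on $H_i$ or agrees with $\eta$ on $H_i$. As $H_i\neq0$ and all its characters extend to $N$, it follows that $H_i$ has order $2$ and that $\eta$ is nontrivial on it. Thus $D(\eta)=D$.

Finally, apply the claim to a two-dimensional component contained in $\eta$. It shows that the ample divisor $D$ is pulled back from a two-dimensional quotient of $S$. Hence $\kappa(X)=\dim(S)=2$.
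\end{proof}

\section{Varieties with $P_3(X)=4$, $q(X)=\dim(X)$ and $\kappa(X)=2$}

It remains to determine the divisor $D$ and the group $N$.

\begin{thm}\label{two}
If $\kappa(X)=2$, then $X$ is birational over $A$ to a variety of Example 2 or Example 3.
\end{thm}

\begin{proof}
For $0\ne\zeta\in\Lambda$, the quotient $X_\zeta=\bar X/\ker\zeta$ is a normal double cover of $A$ branched along $p^*D(\zeta)$. Write $X_\zeta=\operatorname{Spec}(\OO_A\oplus M_\zeta^{-1})$, with $2M_\zeta\sim p^*D(\zeta)$. Over a general fiber of $p$, this is the \'etale cover defined by $\zeta\in\hat K$. Fix a torsion point $Q_\zeta\in\zeta$. Then $M_\zeta\ot Q_\zeta^{-1}$ is trivial on the general fiber of $p$, hence on every fiber. Therefore
$$M_\zeta=p^*L_\zeta\ot Q_\zeta,\qquad 2L_\zeta\equiv D(\zeta),$$
for a line bundle $L_\zeta$ on $S$. Since $D(\eta)=D$, the bundle $L_\eta$ is ample.

\begin{claim}\label{principal}
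$L_\eta$ is a principal polarization. If $\bar X=X_\eta$, then $\bar X$ has canonical singularities.
\end{claim}

\begin{proof}[Proof of Claim \ref{principal}]
Put $Q=Q_\eta^{-1}\in\eta$. By Lemma \ref{van}, the sheaf
$$\FF=g_*\big(\omega_X^{\ot2}\ot Q\ot\JJ(\|K_X\|)\big)$$
is I.T.\,0. By \eqref{mult}, $\JJ(\|K_X\|)$ contains $\OO_X(-\Gamma)$ both for $\Gamma\in|2K_X+Q|$ (take $\Delta=\frac12\Gamma$) and for $\Gamma\in|K_X|$ (take $\Delta=\Gamma$). The first inclusion gives $h^0(\FF)=P_2(\eta)=1$. The second gives an embedding $g_*(\omega_X\ot Q)\subset\FF$. The sheaf $\FF$ is nonzero and torsion free, and its rank is at most $P_2(F)=1$. By Proposition \ref{FM} it is a line bundle.

The canonical sheaf of $X_\eta$ is the pull-back of $M_\eta$, and $X_\eta$ is smooth over the complement of the finite set $\operatorname{Sing}(D)$. On this complement, pulling back forms to $X$ gives an injection
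$$L_\eta\longrightarrow g_*(\omega_X\ot Q)\subset\FF .$$
As $\FF$ is a line bundle, the map $L_\eta\to\FF$ extends to $S$. So $h^0(L_\eta)\le h^0(\FF)=1$, and $L_\eta$ is principal.

Since $L_\eta$ is ample and $\chi(L_\eta)=\chi(\FF)$, we have $L_\eta=\FF$. Thus $g_*(\omega_X\ot Q)=L_\eta\ot\mathcal I$ for an ideal sheaf $\mathcal I$. The two-dimensional component of Proposition \ref{eta} is all of $\eta$, so $L_\eta\ot\mathcal I\ot\alpha$ has a section for every $\alpha\in\hat S$. The translates of a theta divisor have no common point, so $\mathcal I=\OO_S$. This means that local sections of $\omega_{X_\eta}$ pull back to regular forms on $X$, which proves the second assertion.
\end{proof}

If $\Lambda=\{0,\eta\}$, then $\bar X=X_\eta$ is as in Example 2. Note that $\dim(A)\ge3$ because $\hat A\ne\hat S$.

Otherwise pick $\zeta\in\Lambda\setminus\{0,\eta\}$ and put $\xi=\eta+\zeta$. By Theorem \ref{kappa}, $D=D(\zeta)+D(\xi)$. Both summands are nonzero, since the $H_i$ generate $N$. They have no common component, and they meet because the ample divisor $D$ is connected. So $L_\zeta\cdot L_\xi>0$. The bundles $L_\zeta$ and $L_\xi$ are nef, and
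$$2=L_\eta^2=L_\zeta^2+2L_\zeta\cdot L_\xi+L_\xi^2 .$$
Hence $L_\zeta^2=L_\xi^2=0$ and $L_\zeta\cdot L_\xi=1$. The first condition says that, up to elements of $\hat S$, the bundles $L_\zeta,L_\xi$ are pull-backs of ample line bundles $L_1,L_2$ on quotient elliptic curves $E_1,E_2$ of $S$. The second says that $\deg L_1=\deg L_2=1$ and that $S\to E_1\times E_2$ is an isomorphism.

Thus $D(\zeta)$ consists of two fibers of the first projection, and $D(\xi)$ of two fibers of the second. By the same argument, for any $\zeta'\in\Lambda\setminus\{0,\eta\}$ the divisor $D(\zeta')$ is a pair of parallel curves in $D$, so it equals $D(\zeta)$ or $D(\xi)$. But $D(\zeta')$ determines $\zeta'$, because the $H_i$ have order $2$ and generate $N$. Therefore $\Lambda=\{0,\zeta,\xi,\eta\}$, and $X$ is birational to $X_\zeta\times_AX_\xi$. This is Example 3, with $P\in\zeta$ and $Q\in\xi$.
\end{proof}

\section{Varieties with $P_3(X)=4$, $q(X)=\dim(X)$ and $\kappa(X)=1$}\label{sec5}

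\begin{thm}\label{one}
If $\kappa(X)=1$, then $X$ is birational to a variety of Example 1, with $P_2(X)=2$ in case {\rm(i)} and $P_2(X)=4$ in case {\rm(ii)}.
\end{thm}

\begin{proof}
The Jacobian $S$ of the curve $Y$ has dimension one. So $Y=S$ is an elliptic curve $E$, and Lemma \ref{action} applies. Choose an elliptic curve $E'\subset A$ through the origin that maps onto $E$. Let $C$ be the normalization of an irreducible component of $\bar a^{-1}(E')$, and let $G\subset\tilde K$ be the stabilizer of this component. The group $G$ is finite, as it lies in $\nu^{-1}(K\cap E')$.

If $c,c'\in C$ lie over the same point of $U$, then $c'=k\cdot c$ for a unique $k\in\tilde K$. We have $\nu(k)\in E'$, so $k$ permutes the components of $\bar a^{-1}(E')$. These are disjoint over $U$, and so $k\in G$. It follows that $G$ acts faithfully on $C$ with quotient $E$, and that $(k,c)\mapsto(-k)\cdot c$ induces a birational morphism $(\tilde K\times C)/G\to\bar X$.

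Let $x_1,\dots,x_r$ be the branch points of $C\to E$, let $\gamma_1,\dots,\gamma_r\in G$ be the local monodromies, and let $e_j\ge2$ be the order of $\gamma_j$. The $\gamma_j$ generate $H$, and $\sum\gamma_j=0$ because $G$ is abelian. Since $G$ acts on $\tilde K$ by translations,
$$H^0(X,mK_X)=H^0(C,mK_C)^G=H^0\Big(E,\ \sum_j\big\lfloor m(1-1/e_j)\big\rfloor x_j\Big)$$
(for the second equality see \cite[VI.12]{Be}). In particular $r>0$. If $r'$ is the number of indices with $e_j\ge3$, we obtain
$$P_2(X)=r,\qquad 4=P_3(X)=r+r' .$$
The relation $\sum2\gamma_j=0$ rules out $r'=1$. So $(r,r')$ is $(2,2)$ or $(4,0)$. In the first case $\gamma_2=-\gamma_1$, and $H$ is cyclic of order at least $3$. In the second case $H$ is generated by three elements of order $2$, so $H\cong(\Z_2)^s$ with $1\le s\le3$.
\end{proof}

Theorem \ref{main} follows from Theorem \ref{surj}, Proposition \ref{eta} and Theorems \ref{kappa}, \ref{two} and \ref{one}.

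\end{document}
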